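\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_s}
\newcommand{\A}{\mathcal A}
\numberwithin{equation}{section}

\title[A short proof of sharp fractional Faber--Krahn stability]{A short proof of the sharp quantitative fractional Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Goldman, Novaga and Ruffini: the deficit in the fractional Faber--Krahn inequality controls the square of the Fraenkel asymmetry. The main step is to apply the ordinary Faber--Krahn inequality to the maximum and to the minimum of an eigenfunction and its rearrangement. This bounds the asymmetry of the domain by the deficit and the distance between the two functions. That distance is then estimated by comparing second moments, following Yan and Yao. The same proof covers the torsional rigidity and all subcritical Poincar\'e--Sobolev constants.
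\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq2$ and $0<s<1$. For an open set $\Omega\subset\R^n$ of finite positive measure, let $\lambda_s(\Omega)$ be the first Dirichlet eigenvalue of $(-\Delta)^s$ and let $T_s(\Omega)$ be the fractional torsional rigidity (the definitions are recalled in Section~\ref{sec:prelim}). Among sets of given volume, balls minimize $\lambda_s$ and maximize $T_s$. The stability problem asks how far from a ball an almost optimal set can be, in terms of the Fraenkel asymmetry
\[
 \A(\Omega)=\inf_{a\in\R^n}\frac{|\Omega\triangle(a+B_\Omega)|}{|\Omega|}\leq 2 .
\]
Here $B_\Omega$ is the centered ball of volume $|\Omega|$.

For the Laplacian, the deficit controls $\A(\Omega)^2$. This is due to Brasco, De Philippis and Velichkov \cite{BDV}, and a constructive proof was found by Guerra, Machado and Ramos \cite{GMR}. For $(-\Delta)^s$, Brasco, Cinti and Vita \cite{BCV} obtained the power $3/s$ and conjectured the power $2$. Goldman, Novaga and Ruffini \cite{GNR} settled the conjecture by proving the next two theorems, and showed that the power $2$ cannot be lowered.

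\begin{theorem}\label{thm:fk}
There is a constant $c=c(n,s)>0$ for which
\[
 \frac{\lambda_s(\Omega)}{\lambda_s(B_\Omega)}-1\geq c\,\A(\Omega)^2
\]
whenever $\Omega\subset\R^n$ is open and $0<|\Omega|<\infty$.
\end{theorem}

\begin{theorem}\label{thm:sv}
Let $B$ be the unit ball. There is a constant $C=C(n,s)$ for which
\[
 \A(\Omega)^2\leq C\bigl(T_s(B)-T_s(\Omega)\bigr)
\]
whenever $\Omega\subset\R^n$ is open and $|\Omega|=|B|$.
\end{theorem}

The proof in \cite{GNR} transports the method of \cite{GMR} to the level sets of the Caffarelli--Silvestre extension. It relies on the strong quantitative isoperimetric inequality \cite{FJ}, on boundary estimates for the torsion function of the ball, on a reduction to bounded sets and on a fractional Kohler-Jobin inequality. Chen, Chen and Hua \cite{CCH} developed the extension argument further. They removed the last two ingredients and treated the Poincar\'e--Sobolev constants $\lambda_{s,q}$, obtaining the following statement.

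\begin{theorem}\label{thm:q}
Let $1\leq q<2^*_s=2n/(n-2s)$. There is a constant $c=c(n,s,q)>0$ for which
\[
 \frac{\lambda_{s,q}(\Omega)}{\lambda_{s,q}(B_\Omega)}-1\geq c\,\A(\Omega)^2
\]
whenever $\Omega\subset\R^n$ is open and $0<|\Omega|<\infty$.
\end{theorem}

The purpose of this note is to give a short and self-contained proof of Theorem~\ref{thm:q}. Theorems~\ref{thm:fk} and~\ref{thm:sv} correspond to $q=2$ and $q=1$. Beyond standard facts about $H^s(\R^n)$, the only input is Riesz's rearrangement inequality. In particular we use no extension, no quantitative isoperimetric inequality, no boundary regularity and no information on the eigenfunction of the ball. All constants are explicit in terms of $n,s,q$ and $\lambda_{s,q}(B)$. They degenerate as $s\uparrow1$, so the result of \cite{BDV} is not recovered in the limit.

\subsection*{Strategy of the proof}
Take $q=2$ and $|\Omega|=|B|$, and write $\lambda_s(\Omega)=(1+\delta)\lambda_s(B)$. Let $u\geq0$ be the normalized eigenfunction of $\Omega$, and let $v$ be a translate of its Schwarz rearrangement, supported in a unit ball $B'$. The hard part of \cite{BCV,GNR,CCH} is to pass from information on the functions to information on $\Omega$, since $u$ is small near $\partial\Omega$.

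We do this by using the Faber--Krahn inequality itself. The functions $\max\{u,v\}$ and $\min\{u,v\}$ are competitors in $\Omega\cup B'$ and in $\Omega\cap B'$, and their total energy is at most that of $u$ and $v$. The two sets have volumes $(1\pm\alpha)|B|$, with $\alpha\geq\A(\Omega)/2$. The two functions have squared norms $1\pm\beta$, with $\beta=\frac12\|u^2-v^2\|_1$. Multiplying the two Faber--Krahn inequalities cancels the terms of first order and leaves
\[
 1-\beta^2\leq(1-\alpha^2)^{2s/n}(1+\delta)^2 .
\]
Hence $\alpha^2\leq C(\beta^2+\delta)$. Comparison with the maximum and the minimum is a classical device in potential theory and in free boundary problems, but we have not seen it used in this way for stability. It is the main new point of the note.

It remains to choose the translation so that $\beta^2\leq C\delta$. For this we adapt the argument of Yan and Yao \cite{YY} for interaction energies. The kernel $|x|^{-n-2s}$ stays decreasing when a small truncated paraboloid is subtracted from it. As a consequence, the energy lost by rearrangement controls a difference of truncated second moments, and the latter controls $\|u-v\|_1^2$.

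\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls the basic rearrangement inequalities and an $L^\infty$ bound for minimizers. The two steps described above are carried out in Sections~\ref{sec:maxmin} and~\ref{sec:ps}, and they are combined in Section~\ref{sec:proof}.

\subsection*{AI disclosure}
This note, including its proofs, was written by an AI system.

\section{Preliminaries and notation}\label{sec:prelim}

We write $B_r$ for the centered ball of radius $r$, $B=B_1$ and $\omega_n=|B|$. The exponent $q\in[1,2_s^*)$ is fixed, and $c,C$ are positive constants depending only on $n,s,q$. With $K(x)=|x|^{-n-2s}$, the Dirichlet form of $(-\Delta)^s$ is
\[
 \E(f,g)=\frac{c_{n,s}}2\iint\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr)K(x-y)\,dx\,dy,
 \qquad \E(f)=\E(f,f).
\]
The constant $c_{n,s}>0$ is chosen so that $\E$ has Fourier multiplier $|\xi|^{2s}$. Let $H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and set
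\[
 \lambda_{s,q}(\Omega)=\inf_{0\neq f\in H_0^s(\Omega)}\frac{\E(f)}{\|f\|_q^2},
 \qquad
 T_s(\Omega)=\sup_{f\in H_0^s(\Omega)}\Bigl\{2\int f-\E(f)\Bigr\}.
\]
Thus $\lambda_s=\lambda_{s,2}$. Replacing $f$ by $t|f|$ and optimizing in $t$ gives $T_s=1/\lambda_{s,1}$. The Sobolev inequality $\|f\|_{2_s^*}^2\leq C\E(f)$, see \cite[Theorem~6.5]{DPV}, and H\"older's inequality show that $\lambda_{s,q}(\Omega)>0$. We put
\[
 \Lambda=\lambda_{s,q}(B),\qquad \sigma=1-\frac q{2_s^*}\in(0,1).
\]
By scaling, $\lambda_{s,q}(r\Omega)=r^{-2n\sigma/q}\lambda_{s,q}(\Omega)$.

For a measurable set $E$ it is convenient to use the space
\[
 X(E)=\{f\in H^s(\R^n):\ f=0\text{ a.e. outside }E\}.
\]
Clearly $H^s_0(\Omega)\subset X(\Omega)$. For a ball the two spaces coincide, as one sees by dilating inwards and mollifying.

\subsection{Rearrangement}
Let $f^*$ be the Schwarz rearrangement of a nonnegative $f\in L^2(\R^n)$. For a radial kernel $J\geq0$, define
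\[
 Q_J(f)=\frac12\iint\bigl(f(x)-f(y)\bigr)^2J(x-y)\,dx\,dy,
\]
so that $\E=c_{n,s}Q_K$. If $J$ is integrable, then
\begin{equation}\label{eq:expand}
 Q_J(f)=\|J\|_1\|f\|_2^2-\iint f(x)f(y)J(x-y)\,dx\,dy .
\end{equation}
Riesz's inequality \cite[Theorem~3.7]{LL} states that, when $J$ is nonincreasing in $|x|$, the last integral does not decrease if $f$ is replaced by $f^*$. Applying this to $\min\{J,N\}$ and letting $N\to\infty$, we obtain, as in \cite{AL},
\begin{equation}\label{eq:ps}
 Q_J(f^*)\leq Q_J(f)\qquad\text{for every radial nonincreasing $J$ with $0\leq J\leq K$.}
\end{equation}
The choice $J=K$ gives $\E(f^*)\leq\E(f)$. If $f\in X(E)$ and $|E|=m\omega_n$, then $f^*\in X(B_r)=H_0^s(B_r)$ with $r^n=m$. Scaling therefore yields the Faber--Krahn inequality in the form
\begin{equation}\label{eq:fk}
 \Lambda\|f\|_q^2\leq m^{2\sigma/q}\,\E(f)
 \qquad\text{for } 0\leq f\in X(E),\quad |E|=m\omega_n .
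\end{equation}
For $m=0$ this holds trivially.

\subsection{Minimizers}
The next lemma is well known, see for instance \cite[Section~2]{BCV} for bounded sets. We include a proof, which is a weak form of the nonlinear maximum principle of Constantin and Vicol \cite{CV}.

\begin{lemma}\label{lem:min}
Let $0<|E|<\infty$. The minimum $\lambda$ of $\E$ on $\{f\in X(E):\|f\|_q=1\}$ is attained at some $u\geq0$, and $\|u\|_\infty\leq C\lambda^{1/(2\sigma)}$.
\end{lemma}

\begin{proof}
By the Sobolev and H\"older inequalities, a minimizing sequence $u_j$ is bounded in $H^s$, so we may assume that it converges weakly to some $u\in X(E)$. Since $|E|<\infty$, the Fourier transforms $\widehat u_j$ are uniformly bounded and converge pointwise. Moreover $\int_{|\xi|>R}|\widehat u_j|^2\leq CR^{-2s}\E(u_j)$. Hence $u_j\to u$ in $L^2$, and then in $L^q$ by H\"older's inequality and the bound in $L^{2_s^*}$. So $u$ is a minimizer, and so is $|u|$. We take $u\geq0$.

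Let $M>0$ and $\varphi=(u-M)_+\in X(E)$. As $u+t\varphi\geq0$ for $|t|<1$, we may differentiate the Rayleigh quotient at $t=0$, also when $q=1$. This gives $\E(u,\varphi)=\lambda\int u^{q-1}\varphi$.

The integrand of $\E(u,\varphi)$ is nonnegative. If $u(x)>M$ and $u(y)\leq u(x)/2$, then $\varphi(y)\leq\varphi(x)/2$. Keeping only such pairs, we get
\[
 \E(u,\varphi)\geq\frac{c_{n,s}}8\int_{\{u>M\}} u(x)\varphi(x)\int_{\{y:\,u(y)\leq u(x)/2\}}K(x-y)\,dy\,dx .
\]
By Chebyshev's inequality, $|\{u>u(x)/2\}|\leq\mu$, where $\mu=(2/u(x))^q$. The inner domain of integration thus fills at least half of the ball of volume $2\mu$ centered at $x$. So the inner integral is at least
\[
 \mu\,(2\mu/\omega_n)^{-1-2s/n}=c\,u(x)^{2sq/n}.
\]
Since $1+2sq/n=q-1+2\sigma$, it follows that
\[
 \lambda\int u^{q-1}\varphi=\E(u,\varphi)\geq c\,M^{2\sigma}\int u^{q-1}\varphi .
\]
These integrals are finite, so $\varphi=0$ as soon as $cM^{2\sigma}>\lambda$.
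\end{proof}

\section{From functions to sets}\label{sec:maxmin}

The following proposition says that if two almost optimal functions are close, then so are the sets that carry them.

\begin{proposition}\label{prop:maxmin}
Let $|E|=|F|=\omega_n$ and $\delta\geq0$. Let $u\in X(E)$ and $v\in X(F)$ be nonnegative, with
\[
 \|u\|_q=\|v\|_q=1,\qquad \E(u)\leq(1+\delta)\Lambda,\qquad \E(v)\leq(1+\delta)\Lambda .
\]
Set $\alpha=|E\triangle F|/(2\omega_n)$ and $\beta=\frac12\|u^q-v^q\|_1$. Then
\begin{equation}\label{eq:maxmin}
 \sigma\alpha^2\leq\beta^2+(1+\delta)^q-1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\max\{u,v\}$ and $g=\min\{u,v\}$. For all $x,y$,
\[
 \bigl(f(x)-f(y)\bigr)^2+\bigl(g(x)-g(y)\bigr)^2
 \leq\bigl(u(x)-u(y)\bigr)^2+\bigl(v(x)-v(y)\bigr)^2 .
\]
Indeed, the two sides agree unless $u-v$ has opposite signs at $x$ and $y$. In that case the right side exceeds the left one by $2|u(x)-v(x)|\,|u(y)-v(y)|$. Integrating, we find $\E(f)+\E(g)\leq2(1+\delta)\Lambda$, and therefore
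\[
 \E(f)\,\E(g)\leq(1+\delta)^2\Lambda^2 .
\]
Now $f\in X(E\cup F)$ and $g\in X(E\cap F)$. Since $f^q+g^q=u^q+v^q$ and $f^q-g^q=|u^q-v^q|$, we have
\[
 \|f\|_q^q=1+\beta,\qquad \|g\|_q^q=1-\beta,\qquad
 |E\cup F|=(1+\alpha)\omega_n,\qquad |E\cap F|=(1-\alpha)\omega_n .
\]
The product of the inequalities \eqref{eq:fk} for $f$ and for $g$ is thus
\[
 \Lambda^2(1-\beta^2)^{2/q}\leq(1-\alpha^2)^{2\sigma/q}\,\E(f)\,\E(g)
 \leq(1-\alpha^2)^{2\sigma/q}(1+\delta)^2\Lambda^2 .
\]
Divide by $\Lambda^2$, raise to the power $q/2$ and use $(1-\alpha^2)^\sigma\leq1-\sigma\alpha^2$. We obtain
\[
 1-\beta^2\leq(1-\sigma\alpha^2)(1+\delta)^q\leq(1+\delta)^q-\sigma\alpha^2 . \qedhere
\]
\end{proof}

\section{A quantitative P\'olya--Szeg\H{o} inequality}\label{sec:ps}

The next estimate is a version for $\E$ of \cite[Theorem~1.1]{YY}. Steps 1 and 3 of the proof follow that paper; the second moment estimate in Step 3 is traced there to \cite{BC,Lemou}. In Step 2, a projection replaces the relocation of distant mass used in \cite{YY}.

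\begin{proposition}\label{prop:ps}
Let $0\neq u\in H^s(\R^n)\cap L^\infty(\R^n)$ be nonnegative, with $|\{u>0\}|\leq\omega_n$. There is $a\in\R^n$ such that
\begin{equation}\label{eq:qps}
 \E(u)-\E(u^*)\geq\frac{c_{n,s}}{2\cdot6^{n+4}\,n\omega_n}\,
 \frac{\|u\|_1}{\|u\|_\infty}\,\|u-u^*(\cdot-a)\|_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\int u=1$. Put $M=\|u\|_\infty$ and
\[
 \psi(x)=\min\{|x|^2,1\},\qquad
 I(f)=\iint\min\{|x-y|^2,36\}\,f(x)f(y)\,dx\,dy .
\]

\emph{Step 1: subtracting a paraboloid.} Let $W(x)=(36-|x|^2)_+$, $\kappa=6^{-n-4}$ and $J=K-\kappa W$. For $0<r=|x|<6$,
\[
 \partial_rJ=-r\bigl((n+2s)r^{-n-2s-2}-2\kappa\bigr)\leq0,
\]
while $J=K$ for $r\geq6$. So $J$ is radial and nonincreasing, and $0\leq J\leq K$. We write $Q_K=Q_J+\kappa Q_W$, and apply \eqref{eq:ps} to $Q_J$ and \eqref{eq:expand} to $Q_W$. Since $W(x)=36-\min\{|x|^2,36\}$, and since $u$ and $u^*$ have the same $L^1$ and $L^2$ norms, this gives
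\begin{equation}\label{eq:step1}
 \E(u)-\E(u^*)\geq c_{n,s}\kappa\bigl(Q_W(u)-Q_W(u^*)\bigr)=c_{n,s}\kappa\bigl(I(u)-I(u^*)\bigr).
\end{equation}

\emph{Step 2: choice of the center.} The probability density $u^*$ is even and vanishes outside $B$. Hence
\[
 I(u^*)=\iint|x-y|^2u^*(x)u^*(y)\,dx\,dy=2\int\psi\,u^* .
\]
We claim that there is $a\in\R^n$ with
\begin{equation}\label{eq:center}
 I(u)\geq2\int\psi(x-a)\,u(x)\,dx .
\end{equation}
If $I(u)\geq2$, any $a$ will do. Otherwise $\int\min\{|x-y|^2,36\}\,u(x)\,dx<2$ for some $y$, and after a translation we may take $y=0$. Let $P$ be the nearest point projection onto $\overline{B_3}$, and set $a=\int P(x)u(x)\,dx$. Since $|P(x)-P(y)|\leq\min\{|x-y|,6\}$ and $P(0)=0$, we have $|a|^2\leq\int|P|^2u<2$ and
\[
 I(u)\geq\iint|P(x)-P(y)|^2u(x)u(y)\,dx\,dy=2\int|P(x)-a|^2u(x)\,dx .
\]
If $|x|\leq3$, then $|P(x)-a|=|x-a|$. If $|x|>3$, then $|P(x)-a|\geq3-|a|>1$. In both cases $|P(x)-a|^2\geq\psi(x-a)$, which proves \eqref{eq:center}.

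Translating $u$ again, we assume from now on that $a=0$. Then
\begin{equation}\label{eq:step2}
 I(u)-I(u^*)\geq2\int\psi\,(u-u^*) .
\end{equation}

\emph{Step 3: comparison of the moments.} For $0<t<M$, let $E_t=\{u>t\}$ and let $r=r(t)\leq1$ be the radius of the ball $\{u^*>t\}$. Set $d(t)=|B_r\setminus E_t|=|E_t\setminus B_r|$. Because $n\geq2$, the function $\tau\mapsto\tau^{n/2}$ is $\frac n2$-Lipschitz on $[0,1]$. Thus, for $h>0$,
\[
 |\{x\in B_r:\ r^2-|x|^2\leq h\}|\leq\tfrac12n\omega_nh .
\]
Using $\psi\geq r^2$ outside $B_r$ and $\psi=|x|^2$ in $B_r$, we deduce that
\[
 \int_{E_t}\psi-\int_{B_r}\psi\geq\int_{B_r\setminus E_t}(r^2-|x|^2)\,dx
 \geq\int_0^\infty\bigl(d(t)-\tfrac12n\omega_nh\bigr)_+\,dh=\frac{d(t)^2}{n\omega_n}.
\]
The layer cake formula gives $\|u-u^*\|_1=2\int_0^Md(t)\,dt$. Integrating in $t$ and applying the Cauchy--Schwarz inequality, we conclude that
\[
 \int\psi\,(u-u^*)\geq\frac1{n\omega_n}\int_0^Md(t)^2\,dt\geq\frac{\|u-u^*\|_1^2}{4n\omega_nM}.
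\]
Together with \eqref{eq:step1} and \eqref{eq:step2}, this is \eqref{eq:qps}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
The statement is scale invariant, so let $|\Omega|=\omega_n$. Let $u$ be the minimizer given by Lemma~\ref{lem:min} for $E=\Omega$, and write $\E(u)=(1+\delta)\Lambda$. By \eqref{eq:fk} and the inclusion $H_0^s(\Omega)\subset X(\Omega)$,
\[
 0\leq\delta\leq\frac{\lambda_{s,q}(\Omega)}{\Lambda}-1 .
\]
It is therefore enough to show that $\A(\Omega)^2\leq C\delta$. As $\A(\Omega)\leq2$, we may assume that $\delta\leq1$.

By Lemma~\ref{lem:min}, $u\leq M$ for some $M=M(n,s,q)$. Consequently $\|u\|_1\geq M^{1-q}\|u\|_q^q=M^{1-q}$. Inequality \eqref{eq:fk} applied to $u^*$ gives $\E(u)-\E(u^*)\leq\Lambda\delta$. Hence Proposition~\ref{prop:ps} provides a point $a$ such that $v=u^*(\cdot-a)$ satisfies $\|u-v\|_1^2\leq C\delta$. It follows that
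\[
 \|u^q-v^q\|_1^2\leq q^2M^{2q-2}\|u-v\|_1^2\leq C\delta .
\]
Moreover $v\in X(a+B)$, $\|v\|_q=1$ and $\E(v)\leq\E(u)$. We can thus apply Proposition~\ref{prop:maxmin} with $E=\Omega$ and $F=a+B$, and obtain
\[
 \A(\Omega)^2\leq\Bigl(\frac{|\Omega\triangle(a+B)|}{\omega_n}\Bigr)^2
 \leq\frac1\sigma\|u^q-v^q\|_1^2+\frac4\sigma\bigl((1+\delta)^q-1\bigr)\leq C\delta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fk} and~\ref{thm:sv}]
Theorem~\ref{thm:fk} is the case $q=2$ of Theorem~\ref{thm:q}. For $q=1$ and $|\Omega|=|B|$, Theorem~\ref{thm:q} reads $T_s(B)\geq(1+c\A(\Omega)^2)\,T_s(\Omega)$. Since $\A(\Omega)\leq2$,
\[
 T_s(B)-T_s(\Omega)\geq\frac{c\A(\Omega)^2}{1+c\A(\Omega)^2}\,T_s(B)\geq\frac{c\,T_s(B)}{1+4c}\,\A(\Omega)^2 . \qedhere
\]
\end{proof}

\end{document}
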